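\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\UV}{UV^{n-1}}
\newcommand{\LC}{LC^{n-1}}

\begin{document}

\title{Expansive homeomorphisms of Menger manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every compact Menger manifold, of any positive dimension and any homotopy type, admits an expansive homeomorphism.
\bigskip\\
{\bf Math. Subj. Class.:} 37B05, 54F15, 54F45.
\end{abstract}

\section{Introduction}

We work with separable metrizable spaces and fix an integer $n\geq1$. A homeomorphism $h$ of a compactum is expansive if there is $e>0$ such that any two distinct points are moved more than $e$ apart by some $h^j$, $j\in\Z$. A map is positively expansive if the same holds with $j\geq0$. A $\mu^n$-manifold is a space locally homeomorphic to the $n$-dimensional universal Menger compactum $\mu^n$.

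\begin{theorem}\label{main}
Every compact $\mu^n$-manifold, and in particular $\mu^n$ itself, admits an expansive homeomorphism.
\end{theorem}

A compactum with an expansive homeomorphism is finite-dimensional \cite{Ma}. Solenoids carry such homeomorphisms \cite{Wi}, but local connectedness is a serious restriction. There are none on Peano continua with a free arc \cite{Kaw}, on plane Peano continua \cite{Ka}, or on the $2$-sphere \cite{Hi,Lw}. Dynamics on Menger manifolds was developed in \cite{KKTT}. Rodriguez Hertz \cite{RH} records as open the question whether any Peano curve admits an expansive homeomorphism, and the case $n=1$ of Theorem \ref{main} answers it.

Our main concern is arbitrary dimension and homotopy type. For $n\geq2$ we know of no earlier example on any $\mu^n$-manifold. The usual source of examples, invariant sets of hyperbolic toral automorphisms, cannot supply $\mu^n$ in this range: a simply connected invariant Peano continuum lifts to a compact invariant set of a hyperbolic affine map, and so is a point. The homeomorphisms we construct are not transitive.

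The method comes from Levin's proof of the characterization of N\"obeling spaces \cite{Le}, which builds on \cite{Be}. There two spaces are compared through matching partitions with highly connected intersections, and singularities are sent to the end of a telescope of $\UV$-maps. We use matching partitions to glue two telescopes, and we twist the matching at every scale so that the two telescopes are in general position. The recurrent dynamics lives at the two ends. The plan of joining an attractor to a repeller, so that no two nearby orbits are asymptotic in both time directions, is that of the quasi-Anosov diffeomorphism of Franks and Robinson \cite{FR}.

A nonempty compactum in the Hilbert cube is $\UV$ if each of its neighborhoods contains a smaller one in which every sphere of dimension $<n$ is null-homotopic in the larger one. A space is locally $\UV$ if every point has arbitrarily small compact $\UV$ neighborhoods. A $\UV$-map is a proper surjection whose point preimages are $\UV$. A space has $DD^nP$ if any two maps of the $n$-cube into it can be approximated by maps with disjoint images. We need the following results on Menger manifolds.

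\begin{theorem}[\cite{Be,Dr}]\label{menger}
\ \par
{\rm(i)} A nonempty $\LC$ compactum of $\dim\leq n$ with $DD^nP$ is a $\mu^n$-manifold.

{\rm(ii)} Two compact connected $\mu^n$-manifolds are homeomorphic if some map between them induces isomorphisms of $\pi_i$ for all $i<n$.

{\rm(iii)} Every compact connected $\mu^n$-manifold has a map to a finite connected polyhedron of $\dim\leq n$ that induces isomorphisms of $\pi_i$ for all $i<n$.
\end{theorem}

Let $g:U\to U$ be a map of a compactum. An orbit is a sequence $(u_j)$ with $g(u_j)=u_{j+1}$. Given $t\in\R$ and an orbit $(u_j)_{j\geq\lfloor t\rfloor}$, form the point of ${\rm Cone}(U)^\Z$ with entries
\[
r_ju_j,\qquad r_j=\max\{0,\min\{1,j+1-t\}\},
\]
where $r_j=0$ gives the vertex of the cone. These points form the telescope $T$ of $g$. The shift $\theta$ of ${\rm Cone}(U)^\Z$ preserves $T$ and lowers $t$ by one. The quotient is the mapping torus
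\[
M=U\times[0,1]/(u,1)\sim(g(u),0),
\]
and $t$ induces a map $t:M\to S^1=\R/\Z$. Two points of $T$ are {\it parallel} if $|t-t'|\leq1/4$ and $u_j=u'_j$ for all $j\geq\max\{t,t'\}$. Two points of $M$ are parallel if they have parallel lifts.

The main step, carried out in Section 4, is the following.

\begin{theorem}[Transversality Theorem]\label{trans}
Let $B$ be a finite connected polyhedron. There are locally $\UV$ compacta $U$ and $D$ of $\dim\leq n$, a positively expansive map $g:U\to U$ with mapping torus $M$, and $\UV$-maps
\[
f_0:D\to B\times S^1,\qquad f_1,f_2:D\to M
\]
with these properties:

{\rm(a)} $D$ has $DD^nP$;

{\rm(b)} $t\circ f_1$ and $-t\circ f_2$ differ by less than $1/16$ from the $S^1$-coordinate of $f_0$;

{\rm(c)} if $f_1(w)$ is parallel to $f_1(w')$ and $f_2(w)$ is parallel to $f_2(w')$, then $w=w'$.
\end{theorem}

Section 2 turns these data into a dynamical system.

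\begin{theorem}[Compactification Theorem]\label{comp}
In the situation of Theorem \ref{trans}, let $W\to D$ be the covering pulled back from $B\times\R\to B\times S^1$. Then $W$ has a compactification $X$ such that $X$ is a $\mu^n$-manifold, the inclusion $W\subset X$ induces isomorphisms of $\pi_i$ for $i<n$, and a generator of the deck group extends to an expansive homeomorphism of $X$.
\end{theorem}

Theorem \ref{main} follows. A compact $\mu^n$-manifold $N$ has finitely many components, so we may take $N$ connected. Choose $N\to B$ as in Theorem \ref{menger}(iii) and apply Theorems \ref{trans} and \ref{comp} to $B$. The map $W\to B\times\R$ is a $\UV$-map and $\dim B\leq n$. Hence the inclusion of $B\times\{0\}$ lifts approximately to a map $B\to W$, which induces isomorphisms of $\pi_i$ for $i<n$ (see (U2) below). By Theorem \ref{menger}(ii), applied to $N\to B\to W\subset X$, the spaces $N$ and $X$ are homeomorphic.

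\section{The compactification theorem}

A finite polyhedron is $\UV$ exactly when it is $(n-1)$-connected. The class of $\UV$ compacta is closed under homotopy equivalence, finite products and inverse limits. We also use two standard facts.

\medskip
(U1) If $Z\to Y$ is a $\UV$-map of compacta, then $Z$ is $\UV$ if and only if $Y$ is \cite{Dy}. Hence preimages of $\UV$ compacta under $\UV$-maps are $\UV$, and compositions of $\UV$-maps are $\UV$-maps.

\medskip
(U2) Let $f:Z\to Y$ be a $\UV$-map of locally compact $\LC$ spaces and let $(P,P_0)$ be a compact polyhedral pair with $\dim P\leq n$. For any $\phi:P\to Y$, every lift of $\phi|P_0$ extends to a map $\tilde\phi:P\to Z$ with $f\circ\tilde\phi$ arbitrarily close to $\phi$. Moreover $f$ induces isomorphisms of $\pi_i$ for $i<n$. See \cite{La} and \cite[Chapter 2]{Be}.

\medskip
The next proposition is classical. We recall the argument.

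\begin{proposition}\label{lc}
A locally $\UV$ compactum $Z$ is $\LC$.
\end{proposition}
{\bf Proof.} Embed $Z$ in the Hilbert cube and let $O_\eta$ be its $\eta$-neighborhood. Cover $Z$ by the interiors of finitely many small $\UV$ compacta and take a Lebesgue number. This shows that for every $\epsilon>0$ there is $\delta>0$ with the following property. For every $\eta>0$ there is $\eta'>0$ such that each sphere of dimension $<n$ and diameter $<\delta$ in $O_{\eta'}$ bounds a ball of diameter $<\epsilon$ in $O_\eta$.

Note that $\delta$ does not depend on $\eta$. Induction over the skeleta of a fine triangulation therefore gives, for every $\epsilon$, a neighborhood $O$ of $Z$ such that any map of a compact $n$-polyhedron into $O$ is $\epsilon$-close to a map into an arbitrarily small neighborhood of $Z$. A subpolyhedron already mapped into $Z$ need not be moved. Iterating with a summable sequence of $\epsilon$'s yields a nearby map into $Z$. Apply this to the linear cone over a small sphere in $Z$. \hfill$\Box$

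\bigskip\noindent
{\bf Proof of Theorem \ref{comp}.}
The space $M$ is locally $\UV$. Away from $t=0$ this is clear. At $t=0$ use the neighborhoods
\[
(V\times[0,a])\cup(g^{-1}(V)\times[1-a,1]),
\]
which deform onto $V$. Thus $T$ and $W$ are locally $\UV$ and $\LC$.

Let $s:W\to\R$ be the real coordinate. By (b), $f_1$ and $f_2$ lift to maps $\tilde f_i:W\to T$ with
\[
|t\circ\tilde f_1-s|<1/16,\qquad |t\circ\tilde f_2+s|<1/16.
\]
They are pullbacks of $f_1$ and $f_2$, so they are $\UV$-maps. By (c), the proper map $(\tilde f_1,\tilde f_2):W\to T\times T$ is injective. We identify $W$ with its image.

The closure of $T$ in ${\rm Cone}(U)^\Z$ is $\bar T=T\cup A\cup\{\infty\}$. Here $A$ is the set of two-sided orbits, with all $r_j=1$ and $t=-\infty$, and $\infty$ is the point with all $r_j=0$ and $t=+\infty$. The closure of $W$ in $\bar T\times\bar T$ is
\[
X=W\cup(A\times\{\infty\})\cup(\{\infty\}\times A).
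\]
The homeomorphism $h=\theta\times\theta^{-1}$ preserves $X$ and generates the deck group on $W$. Since $A$ is an inverse limit of copies of $U$, the countable sum theorem gives $\dim X\leq n$.

\medskip
{\bf Expansiveness.} Let $e$ be an expansivity constant of $g$. Suppose that the $h$-orbits of two points of $X$ stay sufficiently close. Then, in each of the two coordinates and for every $j$, we have $|r_j-r'_j|<1/10$, and $u_j$ is $e$-close to $u'_j$ whenever $r_j=r'_j=1$.

The number $|r_j-r'_j|$ is the length of the part of $[j,j+1]$ lying between $t$ and $t'$. So $t$ and $t'$ are both $-\infty$, or both $+\infty$, or finite with $|t-t'|\leq1/4$. Positive expansiveness gives $u_j=u'_j$ for all $j\geq\max\{t,t'\}$.

If one of the two points is outside $W$, they therefore coincide. If both are in $W$, they are parallel in both coordinates and have the same image in $D$ by (c). Their $s$-coordinates differ by less than $1$, so again they coincide.

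\medskip
{\bf Local connectedness.} Let $\rho_a:\bar T\to\bar T$ replace $t$ by $\max\{t,a\}$ and keep the remaining part of the orbit. This is a homotopy in $a\in[-\infty,\infty)$, and $\rho_{-\infty}$ is the identity. A point $(u_j)\in A$ has a neighborhood base in $\bar T$ consisting of the sets
\[
\{z': t(z')\leq-k,\ u'_{-k}\in V\},
\]
where $V$ is a compact $\UV$ neighborhood of $u_{-k}$. The homotopy $\rho_a$, $a\leq-k$, deforms such a set onto a copy of $V$, so the set is $\UV$.

The first projection $X\to\bar T$ is a $\UV$-map over $T\cup A$ and is one-to-one over $A$. Hence the preimages of these sets are $\UV$ and form a neighborhood base at $((u_j),\infty)$. The other end is symmetric. Thus $X$ is locally $\UV$, and so it is $\LC$.

\medskip
{\bf Pushing maps into $W$.} Let $\phi=(\phi_1,\phi_2):P\to X$ be a map of a compact polyhedron of $\dim\leq n$. Take $a$ very negative and a subpolyhedron $P_0$ with
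\[
\{t\circ\phi_1\geq a+1\}\subset P_0\subset\{t\circ\phi_1>a\}.
\]
On the closure $P_1$ of $P\setminus P_0$, the map $\rho_a\circ\phi_1$ takes values in $T$, and $\phi$ lifts it to $W$ on $P_0\cap P_1$. By (U2) this lift extends to an approximate lift over $P_1$.

The new map on $P_1$ is close to $\phi$: the first coordinates are close, and both second coordinates are close to $\infty$. Now do the same at the other end. We have approximated $\phi$ by a map into $W$, without changing it on a prescribed compact subset of $\phi^{-1}(W)$.

Since $X$ is $\LC$, it follows that $W\subset X$ induces isomorphisms of $\pi_i$ for $i<n$. The covering space $W$ inherits $DD^nP$ from $D$, and so $X$ has $DD^nP$ too. By Theorem \ref{menger}(i), $X$ is a $\mu^n$-manifold. \hfill$\Box$

\section{Auxiliary constructions and properties}

\subsection{Matching partitions}

By a {\it partition} of a compactum we mean a finite indexed closed cover all of whose nonempty intersections are $\UV$. Two partitions with the same index set {\it match} if the same subfamilies have nonempty intersections. This is a relaxed form of the notion used in \cite{Le}. By (U1), the preimage of a partition under a $\UV$-map is a matching partition.

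We call a space, map or partition {\it tame} if it is compact and semialgebraic. Tame spaces can be triangulated by tame homeomorphisms \cite{BCR}.

\begin{lemma}\label{match}
Let $(Z_v)$ and $(Z'_v)$ be matching partitions of $Z$ and $Z'$. There are a compactum $S$ and $\UV$-maps $S\to Z$ and $S\to Z'$ such that the two images of any point of $S$ lie in $Z_v$ and $Z'_v$ for some $v$. If the partitions are tame, so are $S$ and the two maps.
\end{lemma}
{\bf Proof.} For a simplex $\eta$ of the common nerve put $Z_\eta=\bigcap_{v\in\eta}Z_v$, and define $Z'_\eta$ likewise. Let
\[
S=\bigcup_\eta Z_\eta\times\eta\times Z'_\eta .
\]
The point preimages of $S\to\bigcup_\eta Z_\eta\times\eta$ are sets $Z'_\eta$. The point preimages of $\bigcup_\eta Z_\eta\times\eta\to Z$ are simplexes. So $S\to Z$ is a $\UV$-map, and the same holds for $S\to Z'$. \hfill$\Box$

\medskip
Applying the lemma to subfamilies and using (U1), we get:

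\medskip
(U3) For matching partitions and any set $I$ of indices, $\bigcup_{v\in I}Z_v$ is $\UV$ if and only if $\bigcup_{v\in I}Z'_v$ is.

\medskip
In particular, the union of the members of a partition that contain a given point is a $\UV$ neighborhood of that point.

\subsection{A complex of bounded degree}\label{complex}

Triangulate $B$. Let $G$ be the unit sphere of ${\mathbb C}^{n+1}$, with a tame triangulation of mesh $<1/10$. Let $\Delta$ be a simplex with $10^{n+1}$ vertices, which we call colors.

For complexes $P$ and $P'$, let $P\boxtimes P'$ be the complex whose vertices are pairs of vertices, a set of pairs being a simplex when both its projections are simplexes. Define the $n$-skeleta
\[
K=(B\boxtimes\Delta)^{(n)},\qquad \Lambda=(K\boxtimes G)^{(n)},
\]
and let $q:K\to B$ be the projection. Below, $\beta$, $\sigma$ and $\tau$ denote closed simplexes of $B$, $K$ and $G$ respectively. The set $q^{-1}(\beta)$, and the part of $\Lambda$ lying over both $\sigma$ and $\tau$, are $n$-skeleta of simplexes and hence $\UV$. By (U3), the part of $\Lambda$ over $\sigma$ is $\UV$ as well, because $G$ is.

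Let $V_i$, $0\leq i\leq n$, be the set of barycenters of the $i$-simplexes of $\Lambda$. Let $\Gamma_i$ be a comb: a path with vertex set $V_i$ and a unit edge attached to each $v\in V_i$. Let $s_v:\Gamma_i\to[0,1]$ be the distance from the path on the edge attached to $v$, and zero elsewhere.

Define $L\subset\Gamma_0\times\dots\times\Gamma_n$ by two conditions: $\max_vs_v=1$, and $\{v:s_v>0\}$ spans a simplex of the barycentric subdivision of $\Lambda$. Then $L$ is a union of cubes of $\dim\leq n$. The map
\[
L\to\Lambda,\qquad x\mapsto\frac{\sum_vs_v(x)\,v}{\sum_vs_v(x)},
\]
is onto, and its point preimages are products of paths and points. Composing with the projections of $\Lambda$ gives maps $c:L\to K$ and $\lambda:L\to G$. We call $\lambda$ the label. By (U1):

\medskip
(1) All the sets $c^{-1}(\sigma)$ and $c^{-1}(\sigma)\cap\lambda^{-1}(\tau)$ are $\UV$.

\medskip
Cut every edge of the combs into $\nu$ equal parts, orient the edges, and give $L$ the standard product triangulation. The functions $s_v$ are affine and nonnegative on simplexes. The sets $c^{-1}(\sigma)$ and $\lambda^{-1}(\tau)$ are defined by the vanishing of some of them. Hence:

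\medskip
(2) Each simplex of $L$ meets $c^{-1}(\sigma)$ and $\lambda^{-1}(\tau)$ in faces, possibly empty, and is mapped into simplexes by $c$ and $\lambda$.

\medskip
Use the $\ell^1$-distance of barycentric coordinates on $L$ and on $K$. On the closed star of a vertex of $L$ we have $|s_v(x)-s_v(x')|\leq\|x-x'\|/\nu$. The map $c$ is a Lipschitz function of $(s_v)$, with a constant independent of $\nu$. So for large $\nu$:

\medskip
(3) $\|c(x)-c(x')\|\leq\frac12\|x-x'\|$ whenever $x$ and $x'$ lie in a common closed star.

\medskip
For large $\nu$ the map $q\circ c$ also has a simplicial approximation $b:L\to B$. Fix such a $\nu$.

The combs have degree at most $3$. So at most $10^{n+1}$ vertices of $L$ lie within two edges of a given vertex, counting the vertex itself. We can therefore color the vertices of $L$ by those of $\Delta$ so that the vertices of each closed star have distinct colors. Define a simplicial map $E:L\to K$ by $E(y)=(b(y),{\rm color}(y))$ on vertices. Then:

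\medskip
(4) $E$ is an isometry on each closed star, and $q(c(x))\in\beta$ implies $q(E(x))\in\beta$.

\subsection{The positively expansive map}

Call a finite or infinite sequence $x_0,x_1,\dots$ in $L$ admissible if $E(x_j)=c(x_{j+1})$ for all relevant $j$. Let $U$ be the space of infinite admissible sequences and let $g:U\to U$ be the shift. If the terms $x_j,x'_j$ of two admissible sequences lie in a common closed star, and so do $x_{j+1},x'_{j+1}$, then (3) and (4) give
\[
\|x_j-x'_j\|\leq\tfrac12\|x_{j+1}-x'_{j+1}\|.\tag{5}
\]
Points of $L$ at distance $<2$ lie in a common closed star. Hence $g$ is positively expansive.

Given simplexes $\zeta_0,\dots,\zeta_{k-1}$ of $L$, consider the set of admissible sequences of length $k$ with $x_j\in\zeta_j$. If it is nonempty, call it a {\it block}, and call its preimage in $U$ a {\it cell of level $k$}. A nonempty intersection of blocks of length $k$ is a block.

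By (2) we may successively replace $\zeta_{j+1}$ by its face $\zeta_{j+1}\cap c^{-1}(E(\zeta_j))$. This does not change the block, and it arranges that $c(\zeta_{j+1})\subset E(\zeta_j)$. Since $E$ is injective on simplexes, the last term then identifies the block with $\zeta_{k-1}$. The admissible extensions of the block by one term form a copy of $c^{-1}(E(\zeta_{k-1}))$. We also obtain:

\medskip
(6) The map $g$ takes a cell of level $k+1$ onto a cell of level $k$, and $g$ is injective on the union of any two intersecting cells.

\medskip
Put $U_\beta=\{x\in U:q(c(x_0))\in\beta\}$. By (4), $g(U_\beta)\subset U_\beta$.

\begin{lemma}\label{cells}
The sets $U_\beta$ and all cells are $\UV$. If $Y$ is a cell of level $k$ and $m\geq k$, then $\{x\in Y:\lambda(x_m)\in\tau\}$ is $\UV$, and in particular nonempty, for every $\tau$.
\end{lemma}
{\bf Proof.} Each set in question is the inverse limit of the spaces $Y_i$ of admissible sequences of length $i$ that satisfy the defining conditions on $x_0,\dots,x_{i-1}$. For the sets derived from a cell of level $k$, the space $Y_k$ is a simplex. For $U_\beta$, the space $Y_1=c^{-1}(q^{-1}(\beta))$ is $\UV$ by (1) and (U3).

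From that length on, $Y_i$ is a union of blocks by (2), and the blocks it contains form a partition. The preimage of such a block in $Y_{i+1}$ is a copy of one of the sets in (1). So these preimages form a matching partition of $Y_{i+1}$. By (U3) and induction, all these $Y_i$ are $\UV$. \hfill$\Box$

\medskip
The cells of level $k$ thus form a partition of $U$, and its mesh tends to $0$ by (5). Hence $U$ is locally $\UV$. The space of admissible sequences of length $k$ is a finite union of simplexes of $\dim\leq n$, so $\dim U\leq n$.

\subsection{Partitions of the mapping torus}\label{torus}

{\bf The standard partitions.} For $k\geq5$, cut $[0,1]$ into $2^k$ equal edges. Let $\C_k$ consist of the images in $M$ of the sets $Y\times I$, where $Y$ is a cell of level $k$ and $I$ is a vertex or an edge. By (6) these images are copies of $Y\times I$, so they are $\UV$.

The family $\C_k$ is closed under nonempty intersections. Only $t=0$ needs checking.

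If $1\in I$ and $0\in I'$, the intersection of the images of $Y\times I$ and $Y'\times I'$ is $(g(Y)\cap Y')\times\{0\}$. When $g(Y)\cap Y'$ is nonempty, it is a cell of level $k$.

If $1\in I\cap I'$ and $Y\cap Y'\neq\emptyset$, the intersection is the image of $(Y\cap Y')\times(I\cap I')$, by (6).

If $1\in I\cap I'$ and $Y\cap Y'=\emptyset$, it is the image of $(Y\cap g^{-1}(g(Y')))\times\{1\}$, and the first factor is again a cell of level $k$ or empty.

Thus $\C_k$ is a partition of $M$, and its mesh tends to $0$.

We say that $\C_m$ {\it subdivides} a partition $(P_v)$ of $M$ if each $P_v$ is a union of members of $\C_m$ and each member of $\C_m$ lies in some $P_v$. Clearly $\C_m$ subdivides $\C_k$ for $m\geq k$.

\medskip
{\bf The initial partition.} Cut $S^1$ into $32$ equal edges, with $0$ as a vertex. Let $M_\beta\subset M$ be the mapping torus of $g|U_\beta$, and put $M_{\beta,I}=M_\beta\cap t^{-1}(I)$, where $I$ is a vertex or an edge of $S^1$. We have $M_\beta\cap M_{\beta'}=M_{\beta\cap\beta'}$, and $M_{\beta,I}$ deforms onto a copy of $U_\beta$. So $(M_{\beta,I})$ is a partition. It matches both of the partitions $(\beta\times I)$ and $(\beta\times(-I))$ of $B\times S^1$, and it is subdivided by every $\C_m$.

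\medskip
{\bf The labeled partitions.} Let $J$ be one of the intervals $[-3/8,3/8]$ and $[1/8,7/8]$, and let $J^+$ be its closed $1/16$-neighborhood. Identify the part $M(J^+)$ of $M$ over $J^+$ with the part of $T$ over $J^+$, and define $M(J)$ in the same way. A point of $M(J^+)$ has a well-defined term $u_1=(x_0,x_1,\dots)\in U$. Define
\[
\lambda_{k,J}:M(J^+)\to G
\]
by assigning to this point the label $\lambda(x_k)$.

Every interval of length $\leq1/4$ lies in an integer translate of one of the two intervals $J$. Hence:

\medskip
(7) Any two parallel points of $M$ lie in a common $M(J)$ on which they have the same value of $\lambda_{k,J}$ for every $k$.

\medskip
Let $\C_k(J)$ consist of the members of $\C_k$ not contained in $M(J^+)$, together with the sets
\[
C\cap\lambda_{k,J}^{-1}(\tau),\qquad C\in\C_k,\quad C\subset M(J^+),
\]
where $\tau$ runs over the simplexes of $G$. On $C=Y\times I$, the map $\lambda_{k,J}$ is the label of the term with index $k+1$ or $k+2$ of the point of $Y$. So these sets are $\UV$ by Lemma \ref{cells}.

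Consequently $\C_k(J)$ is a partition. A subfamily has nonempty intersection exactly when its sets $C$ have a common point and its simplexes $\tau$, if there are any, have a common point. By (2), $\C_m$ subdivides $\C_k(J)$ for all large $m$.

\subsection{Subdividing a matching}

\begin{lemma}\label{subdiv}
Let $(P_v)$ be a partition of $M$ subdivided by $\C_m$, and let $(Z_v)$ be a matching tame partition of $Z$. There are a tame $\UV$-map $p:Z'\to Z$ and a tame partition $(Z'_C)_{C\in\C_m}$ of $Z'$ matching $\C_m$ with the following property: for every $w\in Z'_C$ there is $v$ with $p(w)\in Z_v$ and $P_v\cap C\neq\emptyset$.
\end{lemma}
{\bf Proof.} Let $R$ be the order complex of $\C_m$, ordered by inclusion. Let $R_C$ be the subcomplex spanned by the members contained in $C$. Each $R_C$ is a cone, and $R_C\cap R_{C'}=R_{C\cap C'}$, with $R_\emptyset=\emptyset$. So $(R_C)$ is a partition of $R$ matching $\C_m$.

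Put $R_v=\bigcup_{C\subset P_v}R_C$. These sets cover $R$. An intersection of sets $P_v$ is the union of the members $C$ it contains, and the corresponding intersection of the sets $R_v$ is the union of the same $R_C$. By (U3), $(R_v)$ is a partition matching $(P_v)$, and hence matching $(Z_v)$.

Apply Lemma \ref{match} to $(Z_v)$ and $(R_v)$. Let $Z'$ be the resulting space and let $Z'_C$ be the preimage of $R_C$. If $w\in Z'_C$, there is $v$ such that $p(w)\in Z_v$ and the image of $w$ in $R$ lies in $R_v\cap R_C$. Then $P_v\cap C\neq\emptyset$. \hfill$\Box$

\section{Proof of Theorem \ref{trans}}

Take $U$, $g$ and $M$ from Section 3, and fix a metric on $M$. A {\it marking} of a tame space is a tame partition of it together with a matching partition of $M$. Markings pull back along tame $\UV$-maps.

We construct an inverse sequence of tame spaces and tame $\UV$-maps
\[
B\times S^1=D_0\longleftarrow D_1\longleftarrow D_2\longleftarrow\cdots.
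\]
Each $D_k$ carries two markings, which will give $f_1$ and $f_2$. For $k\geq1$ both markings are by a standard partition $\C_{m_k}$, whose mesh we denote by $\epsilon_k$.

\medskip
{\bf The first step.} Mark $D_0$ by the initial partition of \ref{torus}, using $(\beta\times I)$ for the first marking and $(\beta\times(-I))$ for the second. Choose $m_1$ so large that points of $M$ within $5\epsilon_1$ of each other have $t$-values less than $1/32$ apart. Apply Lemma \ref{subdiv} to the first marking and pull back the second. Then apply it to the second and pull back the first. The result is $D_1$.

\medskip
{\bf Tasks.} Once $D_i$ is constructed, choose countably many pairs $(F,F')$ of disjoint nonempty tame subsets of $D_i$, such that any two distinct points lie in the two sets of some pair. A {\it task} is a quadruple $(F,F',J_1,J_2)$, where $(F,F')$ is such a pair and each of $J_1,J_2$ is one of the two intervals in \ref{torus}. By diagonal enumeration we arrange that every task arising from $D_i$ is treated in the passage from $D_k$ to $D_{k+1}$ for some $k\geq\max\{i,1\}$.

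\medskip
{\bf Constructing $D_{k+1}$.} Let $(F,F',J_1,J_2)$ be the current task. There are three operations.

\medskip
{\bf 1). Lowering the dimension.} Triangulate $D_k\times[0,1]$ so finely that the images of its simplexes in $D_0,\dots,D_k$ have diameter $<1/k$. The closed simplexes form a partition of $D_k\times[0,1]$. Their $n$-skeleta form a matching partition of its $n$-skeleton. Lemma \ref{match} gives a tame space $H_k$ with a $\UV$-map onto $D_k\times[0,1]$ and a map to this $n$-skeleton. Each point preimage of the latter map has images of diameter $<2/k$ in $D_0,\dots,D_k$.

Pull both markings back to $H_k$. Write $H^i_C$ for the piece of the $i$-th marking that corresponds to $C\in\C_{m_k}$.

\medskip
{\bf 2). Twisting the labels.} Take a tame map $\omega$ from $H_k$ to the unit circle of $\mathbb C$ that equals $1$ over $F$ and $-1$ over $F'$. Put $\omega_1=1$, $\omega_2=\omega$ and $\lambda_i=\lambda_{m_k,J_i}$.

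Define the $i$-th marking of $H_k\times G$, by the labeled partition $\C_{m_k}(J_i)$, as follows. To a member $C\not\subset M(J_i^+)$ assign $H^i_C\times G$. To a member $C\cap\lambda_i^{-1}(\tau)$ assign
\[
\{(y,a):y\in H^i_C,\ \omega_i(y)a\in\tau\}.
\]
The homeomorphism $(y,a)\mapsto(y,\omega_i(y)a)$ turns these sets into the products $H^i_C\times G$ and $H^i_C\times\tau$. So they form a tame partition, and it matches $\C_{m_k}(J_i)$ by the description of intersections in \ref{torus}. The projection $H_k\times G\to H_k$ is a $\UV$-map.

\medskip
{\bf 3). Subdividing.} Choose $m_{k+1}>m_k$ so large that $\C_{m_{k+1}}$ subdivides both labeled partitions and $\epsilon_{k+1}\leq\epsilon_k/2$. Require also that, for $i=1,2$, points of $M(J_i^+)$ within $5\epsilon_{k+1}$ of each other have $\lambda_i$-values less than $1/10$ apart. Apply Lemma \ref{subdiv} to the two markings of $H_k\times G$ in turn, as in the first step. The result is $D_{k+1}$.

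\medskip
{\bf The limit space.} Let $D=\varprojlim D_k$. The projections of $D$ to $D_k$, to $D_k\times[0,1]$ and to $H_k\times G$ have point preimages that are inverse limits of $\UV$ compacta. So they are $\UV$-maps. Let $f_0$ be the projection to $D_0$.

The preimages of contractible closed neighborhoods in the polyhedra $D_k$ show that $D$ is locally $\UV$. By operation 1), $D$ has maps to $n$-dimensional polyhedra with arbitrarily small point preimages, so $\dim D\leq n$.

Given two maps of the $n$-cube into $D$, project them to $D_k$ with $k$ large. Place one in $D_k\times\{0\}$ and the other in $D_k\times\{1\}$, and lift both approximately to $D$ by (U2). The lifts have disjoint images and approximate the given maps. This proves (a).

\medskip
{\bf The maps $f_1$ and $f_2$.} Fix $i\in\{1,2\}$ and let $w=(w_k)\in D$. Call $C\in\C_{m_k}$ a {\it carrier} of $w$ at stage $k$ if $w_k$ lies in the piece of the $i$-th marking that corresponds to $C$.

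Any two carriers at the same stage intersect, because the partitions match. By Lemma \ref{subdiv} and the definition of the labeled markings, each carrier at stage $k+1$ meets some carrier at stage $k$. So points taken from carriers at stages $k$ and $k+1$ are within $2\epsilon_k+\epsilon_{k+1}$ of each other. The carriers therefore converge to a point $f_i(w)$, and:

\medskip
(8) $f_i(w)$ is within $5\epsilon_k$ of every point of every carrier of $w$ at stage $k$.

\medskip
A point sufficiently near $w$ shares a carrier with $w$ at stage $k$. So $f_i$ is continuous. Every member of $\C_{m_k}$ is a carrier of some point, so $f_i$ is onto.

Let $x\in M$, and let $V$ be the union of the members of some $\C_m$ that contain $x$. It is a $\UV$ neighborhood of $x$. For large $k$, $V$ is the union of the members of $\C_{m_k}$ that it contains. By (U3) the union of the corresponding pieces of $D_k$ is $\UV$, and so is its preimage $V_k$ in $D$.

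By (8), for large $k$ the set $V_k$ contains $f_i^{-1}(x)$, and $f_i(V_k)$ lies within $5\epsilon_k$ of $V$. Since $V$ can be taken arbitrarily small, every neighborhood of $f_i^{-1}(x)$ contains a $\UV$ compactum that contains $f_i^{-1}(x)$. Thus $f_i^{-1}(x)$ is $\UV$, and $f_i$ is a $\UV$-map.

By Lemma \ref{subdiv} and (8), $f_1(w)$ is within $5\epsilon_1$ of a set $M_{\beta,I}$ with $f_0(w)\in\beta\times I$. The same holds for $f_2(w)$, with $\beta\times(-I)$ in place of $\beta\times I$. The choice of $m_1$ now gives (b).

\medskip
{\bf Transversality.} Suppose that $w\neq w'$ and that $f_i(w)$ is parallel to $f_i(w')$ for $i=1,2$. Choose $J_i$ for these two points as in (7). There is a task $(F,F',J_1,J_2)$ with $w$ lying over $F$ and $w'$ lying over $F'$. Let it be treated in the construction of $D_{k+1}$, and let $(y,a)$ and $(y',a')$ be the images of $w$ and $w'$ in $H_k\times G$. Then $\omega(y)=1$ and $\omega(y')=-1$.

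By Lemma \ref{subdiv} and (8), $f_i(w)$ is within $5\epsilon_{k+1}$ of a member $P$ of $\C_{m_k}(J_i)$ whose piece contains $(y,a)$. Let $C\in\C_{m_k}$ be the set from which $P$ was obtained. We know that $f_i(w)\in M(J_i)$, that the $t$-values on $C$ vary by at most $1/32$, and that $t(f_i(w))$ is within $1/32$ of them. Hence $C\subset M(J_i^+)$.

So $P=C\cap\lambda_i^{-1}(\tau)$ for some $\tau$ containing $\omega_i(y)a$. The choice of $m_{k+1}$ and the bound on the mesh of $G$ give
\[
|\lambda_i(f_i(w))-\omega_i(y)a|<1/5 .
\]
In the same way, $|\lambda_i(f_i(w'))-\omega_i(y')a'|<1/5$.

By (7), $\lambda_i(f_i(w))=\lambda_i(f_i(w'))$. For $i=1$ this gives $|a-a'|<2/5$, and for $i=2$ it gives $|a+a'|<2/5$. These inequalities contradict $|a|=1$. This proves (c) and completes the proof of Theorem \ref{trans}. \hfill$\Box$

\end{document}
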